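\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{point}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
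\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\FE}{\mathfrak{E}}
\newcommand{\dpl}{(\!(}
\newcommand{\dpr}{)\!)}

\begin{document}

\title{Bounding The Automorphism Groups of Curves\\ with Rational Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X$ be a curve of genus $g\ge2$ over a finite field $\BF_q$. Stichtenoth, Xing and Xing conjectured that the number of automorphisms of $X$ over $\BF_q$ is at most $C_q(g-1)$. We study this problem for curves which have rational points. Our main result is the inequality $|\Aut(X)|\cdot\#X(\BF_q)\le C_q\,g^2$. It proves the conjectured linear growth in every asymptotically good family. For $q\ge7$ the hypothesis on the number of points is optimal: we construct asymptotically good towers in which $|\Aut(X)|/g$ exceeds any given constant, so that no lower bound of size $o(g)$ for $\#X(\BF_q)$ implies a linear bound. For $q=2,3$ we prove on the contrary that a single rational point suffices. Whether it suffices for $q=4,5$ is left open. The proofs use the $\ell$-adic Fourier transform and the bounded ramification of Tate modules of certain explicit shtukas.
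\end{abstract}

\tableofcontents

\section{Introduction}

By Hurwitz's theorem a curve of genus $g\ge2$ in characteristic zero has at most $84(g-1)$ automorphisms. In characteristic $p$ the number can be of size $g^4$; see Stichtenoth~\cite{Sti73}. In the classical examples, however, the field of definition of the automorphisms grows with $g$. So let us fix a finite field $k=\BF_q$ and write $\Aut(X)$ for the group of $k$-automorphisms of a curve $X$ over $k$. Stichtenoth, C.~Xing and Z.~Xing~\cite{SXX} conjectured that
\begin{equation}\label{EqConj}
|\Aut(X)|\;\le\;C_q\,(g-1)
\end{equation}
with a constant depending only on $q$, and they proved this bound for solvable and for $p$-solvable subgroups of $\Aut(X)$.

The curves whose automorphisms are used in coding theory have rational points, and usually they come in an \emph{asymptotically good family}, that is, $g\to\infty$ and $\#X(k)\ge\epsilon g$ for a fixed $\epsilon>0$. In this article we decide whether a linear bound holds for the full automorphism group in such families. We prove in Theorem~\ref{ThmMain}\ref{ThmMain_A} that for every $q$
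\begin{equation}\label{EqMainIntro}
|\Aut(X)|\cdot\#X(k)\;\le\;C_q\,g^2 .
\end{equation}
Hence $|\Aut(X)|\le C_q\,\epsilon^{-1}g$ in every asymptotically good family. No assumption is made on the structure of the group, and the classification of finite simple groups is not used.

It is then natural to ask how many points are really needed. The answer depends on $q$. For $q=2$ and $q=3$ the bound \eqref{EqConj} holds as soon as $X(k)\ne\emptyset$; see Theorem~\ref{ThmMain}\ref{ThmMain_B}. For $q\ge7$ we construct in Theorem~\ref{ThmMain}\ref{ThmMain_C} curves with a rational point and with at least $c_q\,g\sqrt{\log g}$ automorphisms, and over each of them an asymptotically good tower in which the ratio $|\Aut(X)|/g$ stays large. So for these $q$ the bound \eqref{EqConj} is false even for curves with at least $\nu(g)$ rational points, whatever function $\nu(g)=o(g)$ is prescribed; see Corollary~\ref{CorOptimal}. For $q=4$ and $q=5$ we only prove \eqref{EqMainIntro}, and we do not know whether one rational point is enough.

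Let us explain the method. If $X$ has a rational point and $|\Aut(X)|/g$ is large, then $X\to X/\Aut(X)$ is, up to a tame base change, a cover of the affine line whose average ramification slope at infinity is slightly larger than $1$. Covers with such slopes are easy to find, for instance among the monodromy covers of the Airy sheaves of Katz~\cite{Kat87}. But there the closeness to $1$ is caused by one large graded piece of the ramification filtration, whereas at a rational point each graded piece has at most $q$ elements. Under this restriction we show in Theorem~\ref{ThmGap} that an inertia group of order $e$ cannot have average slope between $1$ and $1+c_q\,e^{-1/2}$. This gives \eqref{EqMainIntro}. In the opposite direction we write down in Chapter~\ref{SectTowers} an infinite totally ramified extension of $k\dpl 1/x\dpr$ whose slopes are less than $1/2$. From it we obtain representations of dimension $D$ and slope $1+1/D$ or $1+2/D$ with totally ramified splitting field. In Chapter~\ref{SectCovers} we realize them at infinity on covers of the affine line.

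Concerning earlier work, abelian groups of automorphisms over a fixed finite field were studied by Ma and C.~Xing~\cite{MX} and by Ma, C.~Xing and Z.~Xing~\cite{MXX}. Asymptotically good Galois towers, and thus good families with linearly many automorphisms, were constructed by Stichtenoth~\cite{Sti06}. Our reduction to covers with at most two branch points follows \cite{Sti73}. The Fourier transform is used in the form developed by Laumon~\cite{Lau}, and Proposition~\ref{PropSwanEnd} is a variant of Katz's theorem that it preserves the index of rigidity \cite[Chapter~3]{Kat96}. That Tate modules in equal characteristic have bounded ramification was observed for Drinfeld modules by Taguchi~\cite{Tag} and Gardeyn~\cite{Gar}. The proof of Theorem~\ref{ThmTower} is a Golod--Shafarevich argument with prescribed local groups, in the manner of Hajir, Maire and Ramakrishna~\cite{HMR}.

\subsection*{Notation and Conventions}
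We use the following notation.
\begin{tabbing}
$K:=k\dpl 1/x\dpr$\qquad\=\kill
$k=\BF_q$\> a finite field with $q=p^f$ elements, with algebraic closure $\bar k$,\\[1mm]
$K:=k\dpl 1/x\dpr$\> the completion of $k(x)$ at $\infty$,\\[1mm]
$G_E$\> the absolute Galois group of a local field $E$,\\[1mm]
$G_E^u$\> its ramification groups in the upper numbering,\\[1mm]
$\Sw(W)$\> the Swan conductor of a representation $W$ of $G_E$,\\[1mm]
$\FE$\> a finite extension of $\BQ_\ell$, $\ell\ne p$, containing the $p$-th roots of unity,\\[1mm]
$\CO$, $\Lambda$\> the ring of integers and the residue field of $\FE$,\\[1mm]
$\psi$\> a non-trivial character $\BF_p\to\CO^\times$, with Artin--Schreier sheaf $\CL_\psi$.
\end{tabbing}
A \emph{curve} is smooth, projective and geometrically irreducible. A \emph{jump} of a Galois extension of local fields with group $I$ is a number $u>0$ with $I^u\ne I^{u+}$. A representation $W$ has \emph{all slopes $>1$} if it has no non-zero $G_K^{1+}$-invariants. We use \cite[Chapters~IV--VI]{Ser} for ramification theory.

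\section{Ramification Groups}\label{SectRam}

\begin{definition}
For a totally ramified separable extension $E/K$ of degree $D$ we set $d(E/K):=\Sw(\Ind_E^K 1)$. So the exponent of the different is $D-1+d(E/K)$. If $L/K$ is totally ramified and Galois with group $I$ of order $e$, its \emph{average slope} is
\[
\sigma(L/K)\;:=\;\frac{d(L/K)}{e}\;=\;\int_0^\infty\Bigl(1-\frac1{|I^u|}\Bigr)\,du .
\]
The same definitions apply over $\bar k\dpl1/x\dpr$.
\end{definition}

\begin{point}\label{PointFacts}
Let $L/K$ be totally ramified and Galois with group $I$ of order $e$. Let $P\subset I$ be the wild inertia group and let $t:=[I:P]$ be the \emph{tame index}. We recall the following facts.
\begin{enumerate}
\item\label{Facts_A} The integer $t$ divides $q-1$, and for $u>0$ the group $I^u/I^{u+}$ embeds into the additive group of $k$. Every jump is at least $1/t$ and lies in $\frac1e\BZ$. In particular $\sigma(L/K)\ge1/(2t)$ if $P\ne1$.
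\item\label{Facts_B} For $1\ne\gamma\in P$ and a uniformizer $\pi$ of $L$ let $i(\gamma):=v_L(\gamma\pi/\pi-1)$. Then $d(L/K)=\sum_{\gamma\ne1} i(\gamma)$, and all $i(\gamma)$ are congruent modulo $p$; see \cite[IV, Proposition~11]{Ser}. The largest jump equals $\bigl(\max i(\gamma)+d(L/K)\bigr)/e$.
\item\label{Facts_C} Let $E/K$ be a subextension of degree $D$. Then $d(L/K)=d(L/E)+[L:E]\,d(E/K)$. If $u$ is larger than all jumps of $L/K$, then $G_K^u=G_E^{Du-d(E/K)}$.
\end{enumerate}
\end{point}

To bound jumps we use the following criterion. It is a special case of the description of the ramification filtration by Abbes and Saito~\cite{AS}, and we include the short proof. Let $K_1=k\dpl1/z\dpr$, let $\Omega$ be the completion of an algebraic closure of $K_1$, and let $\Omega'$ be the completion of the rational function field $\Omega(w)$ for the Gauss valuation. Its residue field is $\bar k(w)$ and it has the same value group as $\Omega$.

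\begin{lemma}\label{LemmaCriterion}
Let $L/K_1$ be a finite totally ramified Galois extension and let $u$ be a positive integer. Assume that the continuous $k$-embedding $K_1\to\Omega'$ with $z\mapsto z(1+wz^{-u})$ extends to an embedding $\iota\colon L\to\Omega'$. Then all jumps of $L/K_1$ are less than $u$.
\end{lemma}

\begin{proof}
We view $L$ as a subfield of $\Omega$ and normalize the valuation by $v(1/z)=1$. Let $\pi$ be a uniformizer of $L$ with Eisenstein polynomial $F=\sum c_iT^i$ and set $\pi':=\iota(\pi)$. Then $F(\pi')=\sum(c_i-\iota c_i)\pi'^i$. The term with $i=0$ has valuation $1+u$ and all other terms have larger valuation. So $v(F(\pi'))=1+u$, and the residue of $z^{1+u}F(\pi')$ is a non-zero constant times $w$.

We replace $\pi$ by a conjugate for which $r:=v(\pi'-\pi)$ is maximal. Then $v(\pi'-\gamma\pi)=\min\{r,v(\pi-\gamma\pi)\}$ for all $\gamma\in\Gal(L/K_1)$. Choose $\rho\in\Omega$ with $v(\rho)=r$ and let $\xi\in\bar k(w)$ be the residue of $(\pi'-\pi)/\rho$. From $F(\pi')=\prod_\gamma(\pi'-\gamma\pi)$ we see that $w$ is a constant multiple of a product $\prod(\xi-\xi_\gamma)$ with $\xi_\gamma\in\bar k$, taken over those $\gamma$ with $v(\pi-\gamma\pi)\ge r$. Since $w$ is a rational function of degree one, only $\gamma=1$ occurs. Therefore
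\[
1+u\;=\;r+\sum_{\gamma\ne1}v(\pi-\gamma\pi)\;>\;\max_{\gamma\ne1}v(\pi-\gamma\pi)+\sum_{\gamma\ne1}v(\pi-\gamma\pi).
\]
By \ref{PointFacts}\ref{Facts_B} the right hand side is $1$ plus the largest jump.
\end{proof}

Total ramification will be checked with the next lemma.

\begin{lemma}\label{LemmaTotRam}
Let $F/k(z)$ be a finite Galois extension of $p$-power degree which is unramified outside $\infty$ and in which the place $z=0$ splits completely. Then $\infty$ is totally ramified in $F$.
\end{lemma}

\begin{proof}
Otherwise an inertia group at $\infty$ is contained in a normal subgroup of index $p$. This gives an everywhere unramified extension of $k(z)$ of degree $p$. It is a constant field extension, and so $z=0$ does not split in it.
\end{proof}

\section{Fourier Transforms and Swan Conductors}\label{SectFourier}

We need two results on $\ell$-adic sheaves. They hold over $k$ and over $\bar k$. For a lisse sheaf $\CG$ on $\BG_m$ or $\BA^1$ we denote by $\CG_\infty$ the associated representation of $G_K$.

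\begin{theorem}[{Katz--Gabber \cite[Theorem~1.4.1]{Kat86}}]\label{ThmKG}
Every continuous representation of $G_K$ on a finite free $\CO$-module is of the form $\CG_\infty$ for a lisse $\CO$-sheaf $\CG$ on $\BG_m$ which is tamely ramified at $0$.
\end{theorem}

For a sheaf $\CG$ on $\BA^1$, or on $\BG_m$ and extended by zero, we set
\[
\FT_\psi(\CG)\;:=\;R^1pr_{2!}\bigl(pr_1^*\CG\otimes\CL_\psi(xy)\bigr).
\]

\begin{theorem}[{Laumon \cite[\S\S\,2.3--2.5]{Lau}; see also \cite[Chapter~8]{Kat88}}]\label{ThmLaumon}
Let $\CG$ be a lisse sheaf of free $\CO$-modules of rank $r$ on $\BG_m$, which is tame at $0$. Assume that $V:=\CG_\infty\otimes\FE$ has all slopes $>1$ and set $s:=\Sw(V)$.
\begin{enumerate}
\item\label{Laumon_A} The sheaf $\FT_\psi(\CG)$ is lisse and free of rank $s$ on $\BA^1$, the other $R^ipr_{2!}$ vanish, and $\FT_\psi(\CG)\otimes\Lambda=\FT_\psi(\CG\otimes\Lambda)$.
\item\label{Laumon_B} One has $\FT_\psi(\CG)_\infty\otimes\FE=\Phi(V)\oplus T$, where $T$ is tame of dimension $r$, and $\Phi(V)$ has dimension $s-r$ and Swan conductor $s$. Here $\Phi$ is an autoequivalence of the category of $\FE$-representations of $G_K$ with all slopes $>1$.
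\item\label{Laumon_C} If $r=1$ and the tame inertia group at $0$ acts on $\CG$ by the character $\kappa$, then the tame inertia group at $\infty$ acts on $T$ by $\kappa^{\pm1}$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{PropSwanEnd}
Let $W$ be an $\FE$-representation of the Galois group of $\bar k\dpl1/x\dpr$ of dimension $D$ with all slopes $>1$, and write $\Sw(W)=D+a$. Then $\Sw(\End W)\ge D^2-a^2$.
\end{proposition}

\begin{proof}
Extend a latt in $W$ to a sheaf $\CG$ by Theorem~\ref{ThmKG}. Set $\CF:=\FT_\psi(\CG)$ and $\CF':=\FT_{\psi^{-1}}(\CG^\vee)$. We compute the compactly supported Euler characteristic of $pr_1^*\CG\otimes pr_2^*\CG^\vee\otimes\CL_\psi(y(x_1-x_2))$ on $\BG_m^2\times\BA^1$ by projecting either to $\BA^1$ or to $\BG_m^2$. This yields
\[
\chi_c(\BA^1,\CF\otimes\CF')\;=\;\chi_c(\BG_m,\CG\otimes\CG^\vee).
\]
By the Grothendieck--Ogg--Shafarevich formula the right hand side is $-\Sw(\End W)$ and the left hand side is $(D+a)^2-\Sw(\CF_\infty\otimes\CF'_\infty)$. By Theorem~\ref{ThmLaumon}\ref{Laumon_B} each of $\CF_\infty$ and $\CF'_\infty$ is the sum of a tame part of dimension $D$ and a part with Swan conductor $D+a$. The two mixed terms of the tensor product show that $\Sw(\CF_\infty\otimes\CF'_\infty)\ge2D(D+a)$. Hence $-\Sw(\End W)\le a^2-D^2$.
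\end{proof}

\begin{theorem}\label{ThmGap}
Let $L$ be a Galois extension of $\bar k\dpl1/x\dpr$ of degree $e$ with average slope $\sigma>1$. Assume that its tame index and the order of its last non-trivial ramification group are at most $q$. Then
\[
\sigma-1\;\ge\;\frac{1}{256\,q^3\sqrt e}\,.
\]
\end{theorem}

\begin{proof}
Let $I$ be the Galois group, let $u_0=1+\epsilon$ be the largest jump, and set $Z:=I^{u_0}$ and $\eta:=\sigma-1$. The group $Z$ is abelian and normal in $I$, and
\begin{equation}\label{EqIntegral}
\int_0^{u_0}\frac{du}{|I^u|}\;=\;u_0-\sigma\;=\;\epsilon-\eta .
\end{equation}
In particular $\epsilon>\eta>0$. We take $\FE$ to be a splitting field of $I$.

\medskip\noindent
\emph{The case $\epsilon\le1/(2q)$.} Let $W$ be an irreducible representation of $I$ which is non-trivial on $Z$, and let $D$ be its dimension. Then $W^Z=0$, so $\Sw(W)=D+\epsilon D$. As this is an integer we have $\epsilon\ge1/D\ge e^{-1/2}$. At most $|Z|-1$ characters of $Z$ occur in $W$, and hence $\sum_{\gamma\in Z}|\tr(\gamma|W)|^2\ge\frac{|Z|}{|Z|-1}D^2$ by the Cauchy--Schwarz inequality. For $0<u\le u_0$ the group $I^u$ contains $Z$, and so
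\[
\dim(\End W)^{I^u}\;=\;\frac1{|I^u|}\sum_{\gamma\in I^u}|\tr(\gamma|W)|^2\;\ge\;\frac q{q-1}\cdot\frac{D^2}{|I^u|}\,.
\]
We integrate the codimension of the invariants over $u$. By \eqref{EqIntegral} and Proposition~\ref{PropSwanEnd} we obtain
\[
1-\epsilon^2\;\le\;\frac{\Sw(\End W)}{D^2}\;\le\;1+\epsilon-\frac q{q-1}\,(\epsilon-\eta).
\]
It follows that $\eta\ge\epsilon/q-\epsilon^2\ge\epsilon/(2q)\ge1/(2q\sqrt e)$.

\medskip\noindent
\emph{The case $\epsilon>1/(2q)$.} We show that $\eta\ge1/(256q^3)$, and we may assume that $\eta<1/(8q)$. Let $n:=|I^{1+}|$ and let $1-\delta$ be the average slope of the subextension with group $\bar I:=I/I^{1+}$. Then $0<\delta\le1$. Let $R$ and $\bar R$ be the regular representations of $I$ and $\bar I$, and write $R=W\oplus\bar R$. Then $W$ is self-dual and has all slopes $>1$. In the notation of Proposition~\ref{PropSwanEnd} it has
\[
D\;=\;e\,(1-\tfrac1n)\qquad\text{and}\qquad a\;=\;e\,(\eta+\tfrac\delta n).
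\]
From $R\otimes R=eR$, $R\otimes\bar R=\frac enR$ and $\bar R\otimes\bar R=\frac en\bar R$ we get $\End W=(e-\frac{2e}n)R+\frac en\bar R$, and so
\[
\Sw(\End W)\;=\;D^2+e^2\bigl((1-\tfrac2n)\eta-\tfrac\delta{n^2}\bigr).
\]
The proposition now gives $(1-\frac2n)\eta-\frac\delta{n^2}\ge-(\eta+\frac\delta n)^2$. Since $\delta\le1$ this implies
\begin{equation}\label{EqEta}
\eta\,(1+\eta)\;\ge\;\frac{\delta(1-\delta)}{n^2}\,.
\end{equation}
The part of $W$ of slope $u_0$ has dimension $e(1-1/|Z|)\ge e/2$. Hence $\eta+\delta/n=a/e\ge\epsilon/2>1/(4q)$. This shows that $\delta/n>1/(8q)$, and in particular $n<8q$.

If $\bar I$ is tame, then $e<8q^2$, and $\eta\ge1/e>1/(8q^2)$ because $e\sigma$ is an integer. Otherwise $1-\delta\ge1/(2q)$ as in \ref{PointFacts}\ref{Facts_A}, and \eqref{EqEta} yields $2\eta\ge1/(128q^3)$.
\end{proof}

\section{Towers with Bounded Ramification}\label{SectTowers}

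In this and the next chapter we assume that $q\ge7$. We set $t:=q-1$ and $x=z^t$, and we let $K_1=k\dpl1/z\dpr$. If $q$ is odd we consider the equations $a_0^q=a_0$ and
\begin{equation}\label{EqOdd}
c_i^q-c_i=z\,a_{i-1},\qquad b_i^q-b_i=z\,c_i^q,\qquad a_i^q-a_i=z\,b_i^q-\tfrac12z^2c_i^q\qquad(1\le i\le n).
\end{equation}
If $q$ is even we consider the equations $a_0^q=a_0$ and
\begin{equation}\label{EqEven}
a_i^q-a_i\;=\;z\,a_{i-1}^2\qquad(1\le i\le n).
\end{equation}
In terms of the generating series $\sum a_iT^i,\ldots$ these are the equations for the $T$-adic Tate module of a shtuka over the $z$-line. Let $F_n$ be the extension of $k(z)$ generated by the coordinates of all solutions.

\begin{proposition}\label{PropTower}
Let $n\ge1$.
\begin{enumerate}
\item\label{Tower_A} The extension $F_n/k(z)$ is Galois of $p$-power degree, unramified outside $\infty$, completely split at $z=0$, and totally ramified at $\infty$. Moreover, $F_n/k(x)$ is Galois.
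\item\label{Tower_B} Let $L_n$ be the completion of $F_n$ at the place above $\infty$. Then $[L_n:K_1]\to\infty$, and the smallest jump of $L_n/K_1$ is $1$.
\item\label{Tower_C} All jumps of $L_n/K_1$ are less than $3$. In particular all jumps of $L_n/K$ are less than $1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{Tower_A} We order the unknowns as $a_0,c_1,b_1,a_1,c_2,\ldots$, respectively $a_0,a_1,\ldots$. Each of them satisfies an equation $y^q-y=h$ in which $h$ is additive in the preceding ones. So the solutions form a finite \'etale group scheme over $k[z]$ which is a successive extension of constant group schemes $k$. Hence the Galois group is a $p$-group. At $z=0$ all solutions are $k$-rational, and Lemma~\ref{LemmaTotRam} applies.

For $\zeta\in k^\times$ the substitution $z\mapsto\zeta z$ is compensated by multiplying $c_i,b_i,a_i$ with $\zeta^{3i-2},\zeta^{3i-1},\zeta^{3i}$ in \eqref{EqOdd}, and $a_i$ with $\zeta^{2^i-1}$ in \eqref{EqEven}. So $F_n/k(x)$ is Galois.

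\medskip\noindent
\ref{Tower_B} We write $\deg:=-v$ on $\Omega'$, with $\deg z=1$. If $y^q-y=h$ and $\deg h>0$, then $\deg y=(\deg h)/q$. Consider a solution with $a_0=1$. In \eqref{EqOdd} the right hand side of the third equation equals $zb_i+\frac12z^2c_i^q$, and one finds $\deg a_i=(3+\deg a_{i-1})/q$. In \eqref{EqEven} one has $\deg a_i=(1+2\deg a_{i-1})/q$. In both cases the denominators are unbounded. Furthermore $L_n$ contains a root of $y^q-y=z$, which accounts for the jump $1$.

\medskip\noindent
\ref{Tower_C} We apply Lemma~\ref{LemmaCriterion} with $u=3$. Set $h:=wz^{-2}$ and $z':=z+h$. We must show that the equations with $z'$ in place of $z$ have all their solutions in $\Omega'$. We prove that every solution for $z$ can be changed into a solution for $z'$ by adding elements of $\Omega'$ of negative degree. This suffices, because two different solutions for $z$ differ by an element of $k^\times$ in their first unequal coordinate, and so they remain different. We use that for $\deg h'<0$ the equation $y^q-y=h'$ has a root in $\Omega'$ of degree $\deg h'$.

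Let $q$ be odd. Since $q\ge7$, induction shows that every solution satisfies $\deg c_i^q\le3/2$, $\deg b_i^q\le5/2$ and $\deg a_i\le1/2$. Let $\gamma_i,\beta_i,\alpha_i$ denote the corrections to $c_i,b_i,a_i$, with $\alpha_0:=0$. They have to satisfy
\begin{align*}
\gamma_i^q-\gamma_i&\;=\;h\,a_{i-1}+z'\alpha_{i-1},\\
\beta_i^q-\beta_i&\;=\;h\,c_i^q+z'\gamma_i^q,\\
\alpha_i^q-\alpha_i&\;=\;h\,b_i-\tfrac12h^2c_i^q+z'\beta_i^q-\tfrac12z'^2\gamma_i^q,
\end{align*}
where we used $b_i^q-zc_i^q=b_i$ in the last line. If $\deg\alpha_{i-1}\le-3/2$ we can solve these equations in turn with $\deg\gamma_i\le-1/2$, $\deg\beta_i\le-1/2$ and $\deg\alpha_i\le-3/2$. The last step uses $2-q/2\le-3/2$.

Let $q$ be even. Then every solution has $\deg a_i\le1/2$. The corrections satisfy $\alpha_i^q-\alpha_i=h\,a_{i-1}^2+z'\alpha_{i-1}^2$, and they can be found inductively with $\deg\alpha_i\le-1$.

Finally, the jumps over $K$ are those over $K_1$ divided by $t\ge6$.
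\end{proof}

We set $L_\infty:=\bigcup_nL_n$. From now on we fix the following data.
\[
\begin{array}{lll}
\text{If $p$ is odd:} & a:=1, & \FE:=\BQ_2(\zeta_p).\\[1mm]
\text{If $p=2$:} & a:=2, & \FE:=\BQ_3.
\end{array}
\]
We call a character $\lambda$ of $G_K$ \emph{admissible} if it is trivial, or if $p=2$ and $\lambda$ is unramified of order two.

\begin{proposition}\label{PropRep}
For arbitrarily large $D$ there is a representation $W$ of $G_K$ on $\FE^D$ by monomial matrices with non-zero entries in $\mu_p$, all of whose slopes are equal to $1+a/D$, such that the following holds. If $\lambda$ is admissible and $M$ is the fixed field of the kernel of $W\otimes\lambda$, then
\begin{enumerate}
\item\label{Rep_A} $ML_\infty/K$ is totally ramified and $ML_\infty/K_1$ is a pro-$p$ extension,
\item\label{Rep_B} $M/K$ has a jump whose denominator is divisible by $t$.
\end{enumerate}
\end{proposition}

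\begin{proof}
Let $n$ be large and $L:=L_n$. We write $I:=\Gal(L/K)=\Gal(F_n/k(x))=P\rtimes C$ with $C$ cyclic of order $t$. Let $F:=F_n$ if $p$ is odd and $F:=F_n^C$ if $p=2$. Let $Y$ be the curve with function field $F$, and let $E$ be the completion of $F$ at its unique place $\infty$ above $x=\infty$. We set
\[
D:=[E:K],\qquad d:=d(E/K),\qquad l:=D+a-d .
\]
By Proposition~\ref{PropTower}\ref{Tower_C} we have $d<D/2$, and so $l>d$. By Proposition~\ref{PropTower}\ref{Tower_B} and \ref{PointFacts}\ref{Facts_B} we have $d(L/K)\equiv-1\bmod p$. If $p$ is odd this gives $l\equiv2\bmod p$. If $p=2$ then $d(L/K)=td$, so $d$ and $l$ are odd. In both cases $p\nmid l$.

Let $S$ be the reduced fiber of $Y$ above $x=0$. The Riemann--Hurwitz formula reads $2g(Y)-2=d-1-\deg S$. Since $l>d$, the divisor $(l-1)\infty-S$ has degree larger than $2g(Y)-2$. By Riemann--Roch there is a function $\theta\in F$ which is regular outside $\infty$, vanishes on $S$, and has a pole of exact order $l$. It defines an Artin--Schreier character $G_E\to\BF_p$ with Swan conductor $l$, which we also call $\theta$. We set
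\[
W\;:=\;\Ind_E^K(\psi\circ\theta).
\]
For $u\ge1/2$ the normal subgroup $G_K^u$ equals $G_E^{Du-d}$, and it acts on $W$ through the conjugates of $\psi\circ\theta$. So all slopes of $W$ are equal to $(l+d)/D=1+a/D$.

\medskip\noindent
\ref{Rep_A} For $n'\ge n$ adjoin to $F_{n'}$ the roots of the equations $y^p-y=\gamma\theta$ for all $\gamma\in I$. As the functions $\gamma\theta$ vanish above $z=0$, the resulting extension of $k(z)$ satisfies the hypotheses of Lemma~\ref{LemmaTotRam}. This proves the assertion when $\lambda$ is trivial.

Now let $p=2$ and let $\lambda$ be non-trivial, viewed as a class in $H^1(G_L,\BF_2)$. Since $C$ fixes $\theta$, the character group of $ML_\infty/L_\infty$ is spanned by the classes $\gamma\theta+\lambda$ for $\gamma\in P$. If the extension is not totally ramified, there is a relation $\sum_{\gamma\in P}n_\gamma(\gamma\theta+\lambda)=\lambda$ over $L_\infty$. By the untwisted case $\sum n_\gamma\,\gamma\theta\ne\lambda$ over $L_\infty$. Hence $\sum n_\gamma=1$ and $\sum n_\gamma\,\gamma\theta=0$ over $L_\infty$. But then $\sum n_\gamma\gamma$ is a unit of the local ring $\BF_2[P]$, and so $\theta$ vanishes over $L_\infty$. This is impossible, because $W$ has slope $>1$.

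\medskip\noindent
\ref{Rep_B} If $p$ is odd then $t$ divides $D$, and we take the jump $1+1/D$.

Let $p=2$. In $L$ the differentials $d\theta$ and $dx$ have orders $-tl-1$ and $td-tD-1$. In characteristic two every derivative of a Laurent series is a square. So $d\theta=\rho^2dx$ for an element $\rho\in L$ with a pole of order $t$. Choose $\gamma\in P$ with $i(\gamma)=1$. Since $t$ and $tl$ are odd, $\rho-\gamma\rho$ and $\theta-\gamma\theta$ have poles of order $t-1$ and $tl-1$. The differential $d(\theta-\gamma\theta)=(\rho-\gamma\rho)^2dx$ has order $1-tl$. So the largest odd pole order in the Laurent expansion of $\theta-\gamma\theta$ is $tl-2$. The terms of even pole order are Artin--Schreier equivalent to terms of pole order at most $(tl-1)/2<tl-2$. Hence the character $\theta-\gamma\theta$ of $G_L$ has Swan conductor $tl-2$.

This character factors through the image of $G_L$ in $\GL(W\otimes\lambda)$. By \ref{PointFacts}\ref{Facts_C} the number
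\[
\frac{tl-2+td}{tD}\;=\;1+\frac{2t-2}{tD}
\]
is therefore a jump of $M/K$. Its denominator is divisible by $t$, because $t$ is odd.
\end{proof}

\section{Covers of the Affine Line}\label{SectCovers}

We keep the notation of Chapter~\ref{SectTowers}. By a \emph{cover of the affine line} we mean a connected Galois cover $X\to\BP^1_k$ which is \'etale over $\BA^1$. Its completion at a point above $\infty$ is a Galois extension of $K$, which we call its \emph{local extension}. If the latter is totally ramified, then all points of $X$ above $\infty$ are rational. In this case $X$ is geometrically irreducible and the Galois group $G$ is a subgroup of $\Aut(X)$. If the local extension has degree $e$ and average slope $\sigma$, then
\begin{equation}\label{EqRHAffine}
\frac{2g(X)-2}{|G|}\;=\;\sigma-1-\frac1e\,.
\end{equation}

\begin{theorem}\label{ThmCover}
Let $W$ be as in Proposition~\ref{PropRep} with $D$ sufficiently large. Then there is a cover of the affine line $X_0$ with group $G\subset\GL_{D+1}(\Lambda)$ and an admissible $\lambda$, such that the local extension $M_0$ of $X_0$ is contained in the field $M$ of Proposition~\ref{PropRep} and has the same jumps as $M$. Moreover, $g(X_0)\ge2$ and $|G|>D\,(g(X_0)-1)$.
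\end{theorem}

\begin{proof}
By Theorem~\ref{ThmLaumon}\ref{Laumon_B} we can write $W=\Phi(V)$. Since $\Sw(W)=D+a$, the representation $V$ has dimension $a$. We extend a lattice in $V$ to a sheaf $\CG$ on $\BG_m$ by Theorem~\ref{ThmKG}, and we set $\bar\CG:=\CG\otimes\Lambda$ and $\bar\CF:=\FT_\psi(\bar\CG)$. Then $\bar\CF$ is lisse on $\BA^1$. Splitting off the invariants of the wild inertia group gives
\[
\bar\CF_\infty\;=\;\bar W\oplus\bar T,
\]
where $\bar W$ is the reduction of a stable lattice in $W$ and $\bar T$ is tame of dimension $a$.

We claim that the inertia group at $0$ has a non-zero space of invariants $N$ in $\bar\CG$. If $p=2$ it acts through a subgroup of odd order of $\GL_2(\BF_3)$. Such a subgroup has order $1$ or $3$, and so it fixes a non-zero vector. If $p$ is odd it acts by a character $\bar\kappa$ of order prime to $p$. The character $\det\bar\CF$ has $p$-power order on the geometric fundamental group, because $\BA^1_{\bar k}$ has no non-trivial tame covers. The character $\det\bar W$ has order dividing $p$, because $W$ is monomial with entries in $\mu_p$ and $\Lambda$ has characteristic two. So the inertia group at $\infty$ acts trivially on $\bar T$, and $\bar\kappa=1$ by Theorem~\ref{ThmLaumon}\ref{Laumon_C}. This proves the claim.

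Let $j\colon\BG_m\to\BA^1$ be the inclusion. The quotient $j_*\bar\CG/j_!\bar\CG$ is the skyscraper sheaf $N$ at $0$, and $j_*\bar\CG$ has no sections with finite support. So the long exact sequence for $Rpr_{2!}$ embeds the geometrically constant sheaf with fiber $N$ into $\bar\CF$. Let $\CH$ be the quotient. It is lisse on $\BA^1$ and $\CH_\infty=\bar W\oplus\bar T/N$.

If $\bar T/N=0$ we let $\lambda$ be trivial. Otherwise $p=2$, and $G_K$ acts on the line $\bar T/N$ by a tame character $\lambda$ with values in $\BF_3^\times$. It is unramified, hence admissible, and we can view it as a geometrically constant sheaf on $\BA^1$. In both cases we let $G$ be the image of $\pi_1(\BA^1_k)$ in the monodromy representation of $\CH\otimes\lambda$, and we let $X_0$ be the corresponding cover. Then $M_0$ is the fixed field of the kernel of $\bar W\otimes\lambda$. So $M_0\subset M$. The group $\Gal(M/M_0)$ is an $\ell$-group, and hence $M_0$ and $M$ have the same jumps.

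By Proposition~\ref{PropRep}\ref{Rep_A} the extension $M_0/K$ is totally ramified. Its largest jump is $1+a/D$, and so $|G|\ge[M_0:K]\ge D/2$ by \ref{PointFacts}\ref{Facts_A}. Curves of genus at most one over $k$ have a bounded number of automorphisms. Thus $g(X_0)\ge2$ for large $D$. Finally the average slope is less than the largest jump, and \eqref{EqRHAffine} gives $(2g(X_0)-2)/|G|<2/D$.
\end{proof}

We next enlarge the cover while keeping its local extension bounded.

\begin{theorem}\label{ThmTower}
If $D$ is sufficiently large, the curve $X_0$ from Theorem~\ref{ThmCover} is the base of a tower $\ldots\to X_2\to X_1\to X_0$ of covers of the affine line with $g(X_n)\to\infty$, such that
\[
|\Aut(X_n)|\;>\;D\,(g(X_n)-1)\quad\text{for all $n$}\qquad\text{and}\qquad\inf_n\frac{\#X_n(k)}{g(X_n)}\;>\;0 .
\]
\end{theorem}

\begin{proof}
We first choose the local extension. The field $M_\infty:=ML_\infty$ is Galois and totally ramified over $K$, and $G_K^u$ acts trivially on it for $u>1+2/D$. By Proposition~\ref{PropRep}\ref{Rep_B} the degree $[M_0:K]$ is divisible by $t$. So $\Gamma:=\Gal(M_\infty/M_0)$ is an infinite pro-$p$ group. Its abelianization is finite, because by the Hasse--Arf theorem it has only finitely many jumps, each with a graded piece of order at most $q$. In particular $\Gamma$ is not procyclic, and its Frattini quotient is a finite $\BF_p[\Gal(M_0/K)]$-module of dimension at least two.

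The simple modules over this ring factor through a cyclic group of order $q-1$, and so they have dimension at most $f$. Hence the Frattini quotient has a quotient module $A$ of dimension $r$ with $2\le r\le f+1$. It corresponds to a field $M_1\subset M_\infty$ which is Galois over $K$ and satisfies $\Gal(M_1/M_0)=A$. We set $\rho:=\dim H^2(A,\BF_p)=r(r+1)/2$.

Let $S\subset X_0(k)$ be the fiber above $\infty$, and set $s:=\#S$ and $U:=X_0\smallsetminus S$. By \cite{SXX} every $p$-subgroup of $\Aut(X_0)$ has order at most $5q(g(X_0)-1)$. Therefore
\begin{equation}\label{EqManyPoints}
s\;=\;\frac{|G|}{[M_0:K]}\;\ge\;\frac{D}{5q^2}\,.
\end{equation}
Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(U)$. For $v\in S$ let $\Pi_v$ be the maximal pro-$p$ quotient of the Galois group of the completion $K_v\cong M_0$ of $k(X_0)$ at $v$. All these are free pro-$p$ groups by Artin--Schreier theory, because $U$ is affine. Let $R_v:=\ker(\Pi_v\to A)$, let $R\subset\Pi$ be the closed normal subgroup generated by the images of the $R_v$, and set $H:=\Pi/R$.

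We claim that $H$ is infinite. We take all cohomology with coefficients in $\BF_p$ and consider the composition
\[
\beta\colon\;H^1(\Pi)\;\xrightarrow{\;\beta_1\;}\;\bigoplus_{v\in S}H^1(\Pi_v)\;\xrightarrow{\;\beta_2\;}\;\bigoplus_{v\in S}H^1(R_v)^{\Pi_v}.
\]
The group $H^1(R)^\Pi$ injects into the target. So the inflation-restriction sequence shows that $h^1:=\dim H^1(H)=\dim\ker\beta$ and $h^2:=\dim H^2(H)\le\dim\coker\beta$. Likewise $\beta_2$ has kernel of dimension $sr$ and cokernel of dimension $s\rho$. By Lemma~\ref{LemmaIndex} below we conclude that
\[
h^1\;\ge\;sr-(s-1)\;>\;s\qquad\text{and}\qquad h^2-h^1\;\le\;s-1+s(\rho-r)\;<\;s\rho .
\]
If $H$ were finite, the Golod--Shafarevich inequality $h^2>(h^1)^2/4$ from \cite[Theorem~3.9.7]{NSW} would give $s<4\rho+4$. For large $D$ this contradicts \eqref{EqManyPoints}.

So the fixed field of $R$ is an infinite extension of $k(X_0)$. It is the maximal pro-$p$ extension unramified outside $S$ whose completions above $S$ are contained in $M_1$. Since $M_1/K$ is Galois, it is Galois over $k(x)$. We exhaust it by finite Galois extensions of $k(x)$ containing $k(X_0)$. This gives covers of the affine line $X_n$ with groups $G_n$ and with local extensions contained in $M_1$. Their genera tend to infinity because $g(X_0)\ge2$. By \eqref{EqRHAffine} we have $|G_n|>D(g(X_n)-1)$, and the fiber above $\infty$ consists of at least $|G_n|/[M_1:K]$ rational points.
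\end{proof}

\begin{lemma}\label{LemmaIndex}
The map $\beta_1$ has finite kernel and cokernel, and $\dim\coker\beta_1-\dim\ker\beta_1=s-1$.
\end{lemma}

\begin{proof}
Let $\mathfrak m_v$ be the maximal ideal of the valuation ring of $K_v$. The operator $\wp(y)=y^p-y$ acts on the exact sequence
\[
0\;\longrightarrow\;\Gamma(U,\CO_U)\;\longrightarrow\;\bigoplus_{v\in S}K_v/\mathfrak m_v\;\longrightarrow\;H^1\bigl(X_0,\CO_{X_0}(-S)\bigr)\;\longrightarrow\;0 .
\]
It is bijective on $\mathfrak m_v$. So on the first two terms its kernels are $\BF_p$ and $\BF_p^s$, and the map between its cokernels is $\beta_1$. The third term is finite, and hence on it the kernel and the cokernel of $\wp$ have the same dimension. The assertion follows from the snake lemma.
\end{proof}

\section{The Hurwitz Bound for Curves with Rational Points}\label{SectMain}

We now allow $q$ to be an arbitrary prime power again.

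\begin{theorem}\label{ThmMain}
Let $k=\BF_q$.
\begin{enumerate}
\item\label{ThmMain_A} There is a constant $C_q$ such that every curve $X$ of genus $g\ge2$ over $k$ satisfies
\[
|\Aut(X)|\cdot\#X(k)\;\le\;C_q\,g^2 .
\]
In particular $|\Aut(X)|=O(g)$ in every asymptotically good family.
\item\label{ThmMain_B} If $q=2$ or $q=3$, there is a constant $C$ such that $|\Aut(X)|\le C(g-1)$ for every curve $X$ of genus $g\ge2$ over $k$ with $X(k)\ne\emptyset$.
\item\label{ThmMain_C} If $q\ge7$, there is a constant $c_q>0$ and there are curves $X$ over $k$ of arbitrarily large genus $g$ with $X(k)\ne\emptyset$ and $|\Aut(X)|\ge c_q\,g\sqrt{\log g}$. Moreover, for every $B$ there is an asymptotically good tower of curves $X_n$ over $k$ with $|\Aut(X_n)|\ge B\,g(X_n)$ for all $n$.
\end{enumerate}
\end{theorem}

Before giving the proof we comment on the two fields which are missing from \ref{ThmMain_B} and \ref{ThmMain_C}.

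\begin{remark}
The proof of \ref{ThmMain_B} uses that totally ramified Galois $p$-extensions of $k\dpl1/z\dpr$ with all jumps at most $q-1$ have bounded degree. The proof of \ref{ThmMain_C} uses such extensions of unbounded degree with all jumps less than $(q-1)/2$; the factor $1/2$ is needed for the Riemann--Roch argument in Proposition~\ref{PropRep}. For $q=4,5$ we have neither property at our disposal.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
In \ref{ThmMain_A} and \ref{ThmMain_B} we may assume that $X(k)\ne\emptyset$. We set $G:=\Aut(X)$ and $\chi:=(2g-2)/|G|>0$, and all implied constants depend only on $q$. Choose a rational point whose stabilizer $I\subset G$ has the smallest possible order $e$. Completing $X\to X/G$ at this point we obtain a totally ramified Galois extension with group $I$, which we write as $L/K$. Let $\sigma$ be its average slope.

By Weil's bound $\#X(k)=O(g)$, and $|G|\le e\cdot\#X(k)$. So if $e$ is bounded above or $\chi$ is bounded below in terms of $q$, then $|G|=O(g)$, and both \ref{ThmMain_A} and \ref{ThmMain_B} follow. We may therefore assume that $e$ is large and that $\chi<1/(8q)$. By Lemma~\ref{LemmaTwoPoints} below, $X/G\cong\BP^1$ and
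\begin{equation}\label{EqChi}
\chi\;=\;\sigma-\frac1m-\frac1e
\end{equation}
for a positive integer $m<8q$ which is prime to $p$.

\medskip\noindent
\ref{ThmMain_A} We base change $L$ to $\bar k\dpl x^{-1/m}\dpr$. This preserves the wild inertia group and multiplies all jumps by $m$, and it does not increase the degree or the tame index. The new average slope is $m\sigma$, which is larger than $1$ by \eqref{EqChi}. By \ref{PointFacts}\ref{Facts_A} the hypotheses of Theorem~\ref{ThmGap} are satisfied. Hence for large $e$
\[
\chi\;=\;\frac{m\sigma-1}m-\frac1e\;\ge\;\frac1{2048\,q^4\sqrt e}-\frac1e\;\ge\;\frac1{4096\,q^4\sqrt e}\,.
\]
The set $X(k)$ consists of at most $q+1$ orbits, each of size at most $|G|/e$. Therefore
\[
|G|\cdot\#X(k)\;\le\;(q+1)\,\frac{|G|^2}e\;=\;(q+1)\,\frac{(2g-2)^2}{e\chi^2}\;=\;O(g^2).
\]

\medskip\noindent
\ref{ThmMain_B} We first show that $|I/I^{1+}|\le18$. The tame index of $L/K$ divides $q-1$. So the wild part of $I/I^{1+}$ is the group of a totally ramified Galois $p$-extension of a field $k\dpl1/z\dpr$ with all jumps at most $q-1$. By \ref{PointFacts}\ref{Facts_A} each jump has a graded piece of order $p$. Groups of order $p^2$ are abelian, and hence the first two jumps, if they exist, are integers by the Hasse--Arf theorem. So there is at most one jump for $q=2$ and there are at most two for $q=3$. This proves the bound.

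Since $e>18$ there is a smallest jump $u>1/m$ of $L/K$. Then $|I/I^u|\le18$ and $|I/I^{u+}|\le54$. The number $u$ is a jump of the subextension with group $I/I^{u+}$, so its denominator is at most $54$, and $u\ge\frac1m(1+\frac1{54})$. Moreover $\sigma\ge u\,(1-1/|I^u|)\ge u\,(1-18/e)$. Now \eqref{EqChi} gives $\chi\ge\frac1{54m}-\frac{20}e$. As $m<24$ and $e$ is large, $\chi$ is bounded below.

\medskip\noindent
\ref{ThmMain_C} The curve $X_0$ of Theorem~\ref{ThmCover} has a rational point, and its genus $g$ satisfies
\[
D\,(g-1)\;<\;|G|\;\le\;|\Lambda|^{(D+1)^2}.
\]
So $D\gg\sqrt{\log g}$ and $|G|\gg g\sqrt{\log g}$. The genus tends to infinity with $D$, because there are only finitely many curves of each genus over $k$. The towers are provided by Theorem~\ref{ThmTower} with $D\ge2B$.
\end{proof}

\begin{lemma}\label{LemmaTwoPoints}
In the notation of the preceding proof assume that $e\ge4q$ and $\chi<1/(8q)$. Then $X/G\cong\BP^1$, and \eqref{EqChi} holds for a positive integer $m<8q$ prime to $p$.
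\end{lemma}

\begin{proof}
By the Riemann--Hurwitz formula $\chi=2g(X/G)-2+\sum_y\delta_y$, where $y$ runs through the geometric branch points and $\delta_y$ is the exponent of the different divided by the ramification index. One has $\delta_y=1-1/m\ge1/2$ at a tame point of index $m$, and $\delta_y\ge1$ at a wild point.

Since $e>q$ the group $I$ is not tame, and $\sigma\ge1/(2q)$ by \ref{PointFacts}\ref{Facts_A}. So the image of our rational point contributes $1+\sigma-1/e\ge1+1/(4q)$. From $\chi<1/(8q)$ we deduce that $g(X/G)=0$ and that the other branch points contribute less than $1$ in total. Hence there is at most one of them, and it is tame. Let $m$ be its index, or $m=1$ if there is none. Then \eqref{EqChi} holds, and $1/m=\sigma-1/e-\chi>1/(8q)$.
\end{proof}

\begin{corollary}\label{CorOptimal}
Let $q\ge7$ and let $\nu$ be a function with $\nu(g)/g\to0$ for $g\to\infty$. Then there is a sequence of curves $X$ over $k$ with $g(X)\to\infty$ and $\#X(k)\ge\nu(g(X))$, along which $|\Aut(X)|/g(X)\to\infty$.
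\end{corollary}

\begin{proof}
For each positive integer $B$ take a member of sufficiently large genus in the tower from Theorem~\ref{ThmMain}\ref{ThmMain_C}.
\end{proof}

\end{document}
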